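\documentclass{amsart}

\usepackage{mathptmx,amssymb,hyperref}

\newtheorem*{qst}{Question}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{prp}{Proposition}

\begin{document}

\title{Obstructing extensions of free surface actions by drilling and filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Samperton showed that the Schur multiplier of a finite group, modulo the classes of tori, obstructs extending free actions on surfaces over 3-manifolds. We give a short proof of his theorem by cutting and gluing. It uses no classifying space for branched covers, no bordism theory and no exact or spectral sequence. We also show, with a group of order $256$, that his hypothesis on spherical subgroups cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Main results}
Throughout, $G$ denotes a finite group, manifolds are oriented, and actions preserve orientation. Dom\'inguez and Segovia \cite{DS} raised the following problem.

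\begin{qst}
Is every free action of $G$ on a closed surface the boundary of an action of $G$, free or not, on a compact 3-manifold?
\end{qst}

\noindent Samperton \cite{Sam22} showed that the answer is no. His main theorem, stated in Section~2, finds the obstruction in the quotient of $H_2(BG)$ by the classes of tori, known as the Bogomolov multiplier.

We prove all three parts of that theorem by a direct argument. Its central part has two steps. Drilling out a branch link leaves a free action whose new boundary components are tori. Conversely, an explicit formula fills in any free action over a torus, with branching only along a circle. So to allow branching along a link is exactly to disregard tori.

Section~3, which the proof does not need, gives explicit examples. One of them is a free action that extends, but only singularly. Samperton had asked whether this can happen.

\subsection*{Related work and background}
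The proof in \cite{Sam22} goes through a classifying space for branched covers, built from the free loop space of $BG$ following Brand and Ellenberg--Venkatesh--Westerland. It needs the theorem that this space classifies framed branched covers up to concordance \cite[Thm.~2.2]{Sam20}, a Mayer--Vietoris computation for that space \cite[Sec.~2.3]{Sam20}, and the comparison of bordism with homology. A later approach, by \'Angel, Samperton, Segovia and Uribe \cite{ASSU}, uses equivariant bordism groups for families of subgroups. We use neither framework.

The individual moves below have precedents, and our point is that they suffice. Deleting a neighborhood of the fixed points is the basic device of Conner and Floyd \cite{CF}, and it underlies \cite{ASSU}. That free actions over a torus extend is due to Dom\'inguez and Segovia \cite[Prop.~7]{DS}. Part (1) of the theorem is classical, and we prove it by the textbook method of gluing simplices \cite[Sec.~2.1]{Hat}. The local argument in part (3) is the standard one, also used in \cite{Sam22}. Like that paper, we must first smooth the action if it is only continuous. For this step alone we quote a theorem of Pardon \cite{Par}.

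It is asserted in \cite{ASSU} that, for every finite group, a free action extends if and only if its class in the Bogomolov multiplier vanishes; see also \cite[Thm.~1]{COS} and the introduction of \cite{SS}. The Proposition in Section~3 contradicts this assertion about oriented actions. The theorem of \cite{Sam22} is not affected.

\section{The obstruction to extending}

Surfaces are closed and 3-manifolds are compact. Groups act by homeomorphisms, links are tame, and homology has integer coefficients. Surfaces may be disconnected, but the proof shows that the theorem also holds if they are required to be connected.

An \emph{extension} of a free action of $G$ on a surface $T$ is an action on a 3-manifold $N$ with $\partial N=T$ that restricts to the given one. Its \emph{branch locus} is the image in $N/G$ of the points with non-trivial stabilizer. The extension is \emph{non-singular} if its branch locus is a link, possibly empty, in the 3-manifold $N/G$. A subgroup of $G$ is \emph{spherical} if it is isomorphic to a non-cyclic subgroup of $SO(3)$.

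Write $M(G)=H_2(BG)$ for the Schur multiplier. A free action on $T$ is the same thing as a principal $G$-bundle over the surface $S=T/G$. It is classified by a map $f\colon S\to BG$, and we put
\[ [T]=f_*[S]\in M(G). \]
This class is additive under disjoint union and changes sign with the orientation. The classes that arise when $S$ is a torus are called \emph{toral}. Their finite sums form a subgroup $M_0(G)$.

Every element of $M(G)$ is the class of an action on a connected surface. Indeed, write a singular 2-cycle as a signed sum of triangles and glue cancelling edges in pairs. This gives a surface mapping to $BG$ and representing the cycle. Now take the connected sum of its components and of tori with monodromy $(g,1)$, one for each $g\in G$. These tori have class zero, and they make the monodromy surjective, so the resulting $G$-cover is connected.

\begin{thm}[Samperton \cite{Sam22}]
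The following hold for every finite group $G$.
\begin{enumerate}
\item All free actions of $G$ on surfaces have free extensions if and only if $M(G)=0$.
\item All free actions of $G$ on surfaces have non-singular extensions if and only if $M(G)=M_0(G)$.
\item If $M(G)\neq M_0(G)$ and no subgroup of $G$ is spherical, then some free action of $G$ on a surface has no extension.
\end{enumerate}
\end{thm}

\begin{proof}
Since every class is realized, it is enough to prove the three statements in italics for a single free action on $T$.

\smallskip
(1) \emph{There is a free extension if and only if $[T]=0$.}

If $N$ is a free extension, then $f$ extends over $N/G$, so $[T]=0$.

Conversely, triangulate $S$ and order its vertices, so that $f$ defines a singular cycle $z$. Suppose $z=\partial c$, and write $c$ as a sum of singular tetrahedra with coefficients $\pm1$. Take $[0,1]\times S$, mapped to $BG$ by $f$, and one oriented tetrahedron for each term of $c$. Because $\partial c-z=0$, the faces of the tetrahedra and the triangles of $\{0\}\times S$ can be paired off so that partners carry the same map to $BG$ and opposite boundary orientations. Glue partners by the order-preserving affine maps.

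The resulting space maps to $BG$, so it carries a $G$-cover, which restricts to $T$ over $\{1\}\times S$. Away from the glued vertices it is an oriented 3-manifold with boundary $\{1\}\times S$: the wedges around each edge close up in a cycle, and no edge is folded onto itself because the gluings preserve order. Each glued vertex has a neighborhood that is a cone on a connected oriented surface. A cone is contractible, so the cover is trivial over it. Replace each cone by a handlebody with the same boundary, carrying the trivial cover. The total space of the cover is now a free extension.

\smallskip
(2) \emph{There is a non-singular extension if and only if $[T]\in M_0(G)$.}

Given a non-singular extension $N$, drill an open tubular neighborhood of the branch link out of $N/G$. What remains is bounded by $S$ and some tori, and the action over it is free. By (1), the sum of $[T]$ and some toral classes is zero. Hence $[T]\in M_0(G)$.

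For the converse, suppose first that $S$ is a torus. The action is then determined by its monodromy, a pair of commuting elements $a,b\in G$. Let $n$ be the order of $a$. The group $\Lambda=\mathbb Z/n\times\mathbb Z$ acts on $D^2\times\mathbb R$, the first factor rotating $D^2$ and the second translating $\mathbb R$. It maps to $G$ by $(k,m)\mapsto a^kb^m$. Put
\[ V=G\times_\Lambda(D^2\times\mathbb R). \]
Since $\mathbb Z/n$ injects into $G$, the action of $\Lambda$ on $G\times D^2\times\mathbb R$ is free. It is also proper and preserves orientation, so $V$ is an oriented 3-manifold. Left multiplication by $G$ has quotient the solid torus $(D^2\times\mathbb R)/\Lambda$, and the branch locus is the core circle, or is empty if $n=1$. Over the boundary torus the monodromy is $(a,b)$. So $V$, suitably oriented, is a non-singular extension.

In general, write $[T]=[T_1]+\dots+[T_r]$ with each $T_j/G$ a torus. By (1), the surface $T\sqcup-T_1\sqcup\dots\sqcup-T_r$ bounds a free action. Fill in each $-T_j$ with the manifold $V$ constructed for $T_j$. The result is a non-singular extension of the action on $T$.

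\smallskip
(3) \emph{If $G$ has no spherical subgroup and there is an extension, then $[T]\in M_0(G)$.}

Let $N$ be an extension, and discard its closed components. Suppose first that the action is smooth, and choose an invariant metric. A point $x$ with non-trivial stabilizer $G_x$ lies in the interior. The exponential map identifies the action of $G_x$ on a small ball about $x$ with an action by rotations. This action is faithful: an isometry fixing the ball pointwise fixes its whole component, and that component meets $T$, where $G$ acts freely. So $G_x$ embeds in $SO(3)$. By hypothesis it is therefore cyclic, and it rotates the ball about one axis. The quotient is a ball in which the branch locus is a diameter. Thus $N$ is non-singular, and (2) applies.

A continuous action is reduced to this case by \cite[Thm.~1.1]{Par}: if a continuous action of a finite group on a smooth 3-manifold without boundary, not necessarily compact, is smooth near a closed invariant set $C$, then some smooth action agrees with it near $C$. Lift a smooth structure from $S$ to $T$ and extend it over $N$, as is always possible in dimension 3. Attach $[0,\infty)\times T$ with the product action, apply Pardon's theorem with $C=[1,\infty)\times T$, and delete $(1,\infty)\times T$. This gives a smooth extension. It preserves orientation because it does so near the boundary, which meets every component.
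\end{proof}

A group has no spherical subgroup exactly when it has at most one involution, as Hidalgo has noted \cite{Hid}. So the proof also gives a criterion for individual actions.

\begin{cor}
Suppose that $G$ has at most one involution, as it does when $|G|$ is odd. Then a free action on $T$ extends if and only if $[T]\in M_0(G)$. \qed
\end{cor}

\section{Examples with and without spherical subgroups}

\subsection*{Actions that do not extend}
The following groups are of the kind introduced by Saltman \cite{Sal} and Bogomolov \cite{Bog}, and the test by decomposable bivectors is Bogomolov's. Fix a prime $p$, let $E=\mathbb F_p^4$ have basis $e_1,\dots,e_4$, and put
\[ \omega=e_1\wedge e_3+e_2\wedge e_4,\qquad K=\langle e_1\wedge e_2,\ \omega\rangle,\qquad Z=(\textstyle\bigwedge^2E)/K. \]
Let $G_p$ be the set $E\times Z$ with the product
\[ (u,\xi)(v,\eta)=\Big(u+v,\ \xi+\eta+\sum_{i<j}u_iv_j\,e_i\wedge e_j\Big). \]
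This is a group of order $p^8$ in which $Z$ is central, and the commutator of $(u,\xi)$ and $(v,\eta)$ is $(0,u\wedge v)$. Write $x_i=(e_i,0)$.

The projection $\pi\colon G_p\to E$ induces $\pi_*\colon M(G_p)\to M(E)=\bigwedge^2E$. If an action has monodromy $a_i,b_i$ on a standard basis of curves, then $\pi_*$ sends its class to $\sum_i\pi(a_i)\wedge\pi(b_i)$. This lies in $K$ because $\prod_i[a_i,b_i]=1$. In particular, toral classes go to decomposable elements of $K$. The Pfaffian of $\lambda\,e_1\wedge e_2+\mu\,\omega$ is $-\mu^2$, so these are just the multiples of $e_1\wedge e_2$. Since $x_1$ and $x_2$ commute, we get
\[ \pi_*M_0(G_p)=\langle e_1\wedge e_2\rangle. \]
On the other hand, $[x_1,x_3][x_2,x_4]=1$. This relation defines a free action over a surface of genus 2 whose class maps to $\omega$, and so lies outside $M_0(G_p)$. For odd $p$, the Corollary shows that this action does not extend.

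We can also compute the whole obstruction group. For any central subgroup $Z$ of a group $G$, Ganea's exact sequence \cite{Gan} says that the kernel of $M(G)\to M(G/Z)$ is generated by the classes of tori with monodromy $(g,z)$, where $g\in G$ and $z\in Z$. Hence $\ker\pi_*\subseteq M_0(G_p)$, and
\[ M(G_p)/M_0(G_p)\cong K/\langle e_1\wedge e_2\rangle\cong\mathbb Z/p. \]

\subsection*{Actions that extend only singularly}
For $p=2$ the outcome is different.

\begin{prp}
Every free action of $G_2$ on a surface extends, although $M(G_2)\neq M_0(G_2)$. In particular, some free action extends but has no non-singular extension.
\end{prp}

\begin{proof}
Write $G=G_2$. The elements $x_1,x_2$ are commuting involutions, and $c=[x_1,x_3]=[x_2,x_4]$ is a central involution. Put
\[ y_1=x_3x_1x_3^{-1}=cx_1,\qquad y_2=x_4x_2x_4^{-1}=cx_2. \]
Then $y_1y_2=x_1x_2$, and both $A=\langle x_1,x_2\rangle$ and $A'=\langle y_1,y_2\rangle$ are Klein four-groups. Let each act on $D^3$ by the half-turns about the coordinate axes. The boundary of $G\times_AD^3$ has three non-free orbits, one for each involution $h\in A$, with disjoint invariant neighborhoods $G\times_{\langle h\rangle}D^2$. The same holds for $A'$.

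Glue $G\times_{A'}D^3$ to $G\times_AD^3$ along these neighborhoods by the maps
\[ G\times_{\langle tht^{-1}\rangle}D^2\to G\times_{\langle h\rangle}D^2,\qquad [g,w]\mapsto[gt,\bar w], \]
where $(h,t)$ runs through $(x_1,x_3)$, $(x_2,x_4)$ and $(x_1x_2,1)$. These maps are well defined and equivariant, and they reverse orientation. We obtain an action on an oriented 3-manifold $N$, smooth after rounding corners, that is free on $T=\partial N$.

The surface $T/G$ consists of two pairs of pants glued along three cuffs. Take a standard basis of curves in which $\alpha_1,\alpha_2$ are the first two cuffs, and $\beta_i$ crosses $\alpha_i$ and the third cuff once each. The monodromy of $\alpha_i$ projects to $e_i$. Both $A$ and $A'$ project into $\langle e_1,e_2\rangle$, so modulo this subspace the monodromy comes only from the gluing elements $t$. It is $e_3$ for $\beta_1$ and $e_4$ for $\beta_2$. Therefore $\pi_*[T]\equiv\omega$ modulo $e_1\wedge e_2$, and $[T]$ is the non-zero element of $M(G)/M_0(G)\cong\mathbb Z/2$. By step (2) of the proof of the Theorem, this action has no non-singular extension.

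Given any free action on a surface $T'$, either $[T']$ or $[T']-[T]$ lies in $M_0(G)$. In the first case $T'$ bounds, by step (2). In the second case $T'\sqcup-T$ bounds, and we fill in $-T$ with $N$.
\end{proof}

\section{Concluding remarks}
By step (1), whether a free action extends depends only on its class. The extendable classes thus form a subgroup between $M_0(G)$ and $M(G)$. It equals $M_0(G)$ when $G$ has at most one involution, and it is strictly larger for $G_2$. This leaves two natural problems.
\begin{itemize}
\item Describe this subgroup in terms of the spherical subgroups of $G$ and the conjugacies between their elements.
\item Find the smallest group with a free action that extends only singularly.
\end{itemize}

\end{document}
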